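# Horn's problem in groups of Hamiltonian diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study products of conjugacy classes in the universal cover of the Hamiltonian diffeomorphism group of a coadjoint orbit $M$ of a compact simple Lie group $K$. Entov found inequalities that hold whenever such a product contains the identity, and left open whether they are sufficient. We show that they are not, even for classes of unitary rotations of $\mathbb{CP}^{n-1}$, $n\ge4$. For even $n$ the set of solvable tuples of rotation classes is not convex, so no system of linear inequalities describes it. We also determine which facet inequalities of the multiplicative Horn problem in $\mathrm{SU}(n)$ survive Hamiltonian conjugation. For arbitrary $K$, the Hamiltonian and the classical problems have the same answer only when $M$ is $\mathbb{CP}^1$ or $\mathbb{CP}^2$.

## 1. Introduction

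This paper deals with the multiplicative Horn problem: given conjugacy classes $\mathcal C_1,\dots,\mathcal C_l$ of a group, decide whether $1\in\mathcal C_1\cdots\mathcal C_l$. We assume $l\ge3$ throughout. For a compact, connected, simply connected simple Lie group $K$, the classes are parametrized by the Weyl alcove $\mathfrak A$, and the solvable tuples form a convex polytope $\Delta_l(K)\subseteq\mathfrak A^l$ [MW]. This polytope is cut out by inequalities
$$\sum_{i=1}^l\varpi_j(w_i^{-1}x_i)\le d,\tag{1.1}$$
where $\varpi_j$ is a fundamental weight and the $w_i$ lie in the Weyl group. The inequalities are indexed by Gromov–Witten invariants of the orbit of $\varpi_j$. This is due to Agnihotri–Woodward [AW] and Belkale [Be] for $\mathrm{SU}(n)$, and to Teleman–Woodward [TW] in general.

Entov [En] took up the same problem in the universal cover $G$ of the group $\mathrm{Ham}(M,\omega)$ of Hamiltonian diffeomorphisms. He bounded from below the Hofer distance $\Upsilon_l$ between the identity and $\mathcal C_1\cdots\mathcal C_l$, in terms of actions of periodic orbits. The resulting necessary conditions for solvability, the *action inequalities*, give back (1.1) when $M$ is a complex Grassmannian. Whether they form a complete list of conditions was left open in [En, §1.3], and we know of no answer in the literature.

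The natural test case is that of *rotations*, that is, elements of $K$ acting on a nonzero coadjoint orbit $M$. Write $\mathcal C(g)$ for the conjugacy class of $g\in K$ in $G$, and put
$$\Delta_l(M)=\{x\in\mathfrak A^l:\ 1\in\mathcal C(\exp x_1)\cdots\mathcal C(\exp x_l)\}\supseteq\Delta_l(K).$$
Our first result answers Entov's question in the negative. It also shows that adding further linear inequalities cannot repair the list.

**Theorem A:** *Let $K=\mathrm{SU}(n)$ and $M=\mathbb{CP}^{n-1}$, with $n\ge4$. There is a tuple $x\in\mathfrak A^l$ which satisfies all the action inequalities and has $\Upsilon_l(x)>0$. If $n$ is even, then $\Delta_l(M)$, its closure, and the zero set of $\Upsilon_l$ in $\mathfrak A^l$ all fail to be convex.*

The second assertion rests on solutions that have no unitary counterpart. Such solutions exist beyond every facet of the classical polytope, except for the facets attached to $M$ itself.

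**Theorem B:** *Suppose that (1.1) defines a facet of $\Delta_l(K)$ meeting the interior of $\mathfrak A^l$, and that $M$ does not meet the line $\mathbb R\varpi_j$. Then every point of the facet is a limit of points of $\Delta_l(M)$ which violate (1.1). Moreover, for any $K$ and $M$, we have $\Delta_l(M)=\Delta_l(K)$ if and only if $M$ is $\mathbb{CP}^1$ or $\mathbb{CP}^2$.*

For $\mathrm{SU}(n)$, the remaining facet inequalities hold on $\Delta_l(M)$ by Entov's work, so we obtain the exact list of those that survive (Corollary 5.5). For instance, Ky Fan's inequality for the sum of the two largest eigenvalues fails for Hamiltonian conjugates of arbitrarily small rotations of $\mathbb{CP}^3$.

The new solutions come from the following statement.

**Theorem C:** *Let $a,b\in K$ be Diophantine elements such that $b^{-1}a$ has prime order. If $a$ and $b$ have no common fixed point in $M$, then $\mathcal C(a)\mathcal C(b)$ is a $C^\infty$-neighbourhood of $ab$ in $G$.*

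Its proof adapts several known ideas. The combination of Diophantine rotations with the Nash–Moser theorem goes back to Herman [He], and underlies the smooth perfectness theorems of Haller–Teichmann [HT] and Edtmair [Ed]. In our applications the linearized equation at $(a,b)$ is not solvable. We therefore first deform the pair, keeping its product and both conjugacy classes fixed, by a compactly supported version of Thurston's bending (see [JM]). The support is provided by a variant of the marker lemma of topological dynamics (compare [Li]). The deformation is chosen by a Hamiltonian version of Lobry's genericity theorem for pairs of vector fields [Lo]. The method is perturbative, and it does not determine $\Delta_l(M)$ completely.

The paper is laid out as follows. Section 2 fixes notation and states the results we use on the classical polytope and on Hofer's metric. In Section 3 we give an openness criterion for the product of two conjugacy classes. In Section 4 we construct the bending and prove Theorem C. Section 5 treats the facets of $\Delta_l(K)$ and proves Theorem B. Finally, in Section 6 we turn to projective spaces and prove Theorem A.

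## 2. Conjugacy classes of rotations and Hofer's metric

This section collects the background, first for compact groups and then for Hamiltonian diffeomorphisms.

### 2.1. The classical polytope

Fix a maximal torus $T\subseteq K$, with Lie algebra $\mathfrak t\subseteq\mathfrak k$, Weyl group $W$ and longest element $w_0$. An invariant inner product identifies $\mathfrak k$ with $\mathfrak k^*$. We view weights as real linear forms on $\mathfrak t$, so that the character of weight $\varpi$ is $\exp x\mapsto e^{2\pi i\varpi(x)}$. The alcove $\mathfrak A$ consists of the dominant $x$ at which the highest root is at most $1$.

Let $L_j$ be the stabilizer of $\varpi_j$ in $K$. It is connected and contains $T$, and $\varpi_j$ extends to a character of $L_j$. The vectors of $\mathfrak k$ fixed by $L_j$ form the line $\mathbb R\varpi_j$. The stabilizer of any nonzero vector is conjugate to a subgroup of some $L_j$. For $w\in W^l$ put
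$$\ell_{j,w}(x)=\sum_i\varpi_j(w_i^{-1}x_i).$$
Let $\sigma_w$, $w\in W$, be the classes Poincaré dual to the Schubert varieties of $K/L_j$, indexed so that $\sigma_e$ is the class of a point and $\sigma_{w_0}=1$.

**Theorem 2.1** ([MW], [TW]; see [BK, Theorem 1.1]). *The set $\Delta_l(K)$ is a convex polytope with nonempty interior. It is defined in $\mathfrak A^l$ by the inequalities $\ell_{j,w}(x)\le d$ for which the Gromov–Witten invariant $\langle\sigma_{w_1},\dots,\sigma_{w_l}\rangle_d$ of $K/L_j$, with fixed marked points, equals $1$.*

**Example 2.2.** For $\mathrm{SU}(n)$ we write $x=(x^1,\dots,x^n)$ with $\sum x^k=0$, and $\exp x=\mathrm{diag}(e^{2\pi ix^k})$. The alcove is given by $x^1\ge\dots\ge x^n\ge x^1-1$. We have $\varpi_r(x)=x^1+\dots+x^r$ and $K/L_r=\mathrm{Gr}(r,n)$.

### 2.2. Hamiltonian diffeomorphisms

Let $M\subseteq\mathfrak k$ be a nonzero orbit with its Kirillov–Kostant–Souriau form. It is simply connected. The group $G=\widetilde{\mathrm{Ham}}(M)$ carries the topology lifted from the $C^\infty$ topology. The action of $K$ lifts to a continuous homomorphism $K\to G$, which we omit from the notation. An element $X\in\mathfrak k$ also denotes its vector field on $M$, whose Hamiltonian we write as $\mu^X$.

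The group $G$ acts on functions by $\phi h=h\circ\phi^{-1}$. Its Lie algebra is the space $\mathcal F$ of smooth functions with zero mean, and on $\mathcal F$ this is the adjoint action. We write $\mathrm{Fl}(h)\in G$ for the element given by the flow of $h$ over $[0,1]$. Thus $\phi\,\mathrm{Fl}(h)\,\phi^{-1}=\mathrm{Fl}(\phi h)$.

### 2.3. Action inequalities

The material of this subsection is needed only when $M$ is a complex Grassmannian. As in [En], let $\rho$ be the bi-invariant Hofer pseudo-metric on $G$ defined by the norm $\max|h|$ on $\mathcal F$. Put
$$\Upsilon_l(x)=\inf\{\rho(1,\phi_1\cdots\phi_l):\ \phi_i\in\mathcal C(\exp x_i)\}.$$
This function is continuous on $\mathfrak A^l$ and vanishes on $\Delta_l(M)$.

The *action spectrum* $\mathrm{Spec}(\phi)$ is the set of actions of the capped contractible one-periodic orbits of a zero-mean Hamiltonian generating $\phi\in G$. It depends only on the conjugacy class of $\phi$ [O1].

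Choose zero-mean Hamiltonians generating elements of the classes $\mathcal C(\exp x_i)$. A tuple $\hat\gamma$ of capped orbits, one for each Hamiltonian, has a total action
$$\mathcal A(\hat\gamma)\in\mathrm{Spec}(\exp x_1)+\dots+\mathrm{Spec}(\exp x_l).\tag{2.1}$$
Entov calls $\hat\gamma$ *durable* if certain spaces of pseudo-holomorphic sections asymptotic to it are nonempty. We use this notion only through the first part of the next theorem.

**Theorem 2.3** (Entov [En, §§1.3 and 2]).

1. *Every durable tuple satisfies $\mathcal A(\hat\gamma)\le\Upsilon_l(x)$.*
2. *If $K=\mathrm{SU}(n)$ and $M=\mathrm{Gr}(r,n)$, the inequalities of Theorem 2.1 with $j=r$ hold on $\Delta_l(M)$.*

**Definition 2.4.** A tuple $x$ *satisfies all the action inequalities* if $\mathcal A(\hat\gamma)\le0$ for every choice of the Hamiltonians and every durable $\hat\gamma$.

**Remark 2.5** (Spectral invariant). There is a conjugation-invariant function $c:G\to\mathbb R$ with $|c(\phi)-c(\phi')|\le\rho(\phi,\phi')$, and such that $c(\mathrm{Fl}(h))=\max h$ for all $C^2$-small $h\in\mathcal F$. Up to the choice of sign conventions, it is the spectral invariant of the fundamental class [O2], [O3].

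## 3. Products of two conjugacy classes

Here we reduce the openness of a product of two classes to a spanning condition on vector fields.

### 3.1. Tame maps and small divisors

We use the terminology of [Ha], and the Nash–Moser theorem in the following form.

**Theorem 3.1** ([Ha, Part III, Theorem 1.1.3]). *Let $P$ be a smooth tame map from an open subset of a tame Fréchet space to a tame Fréchet space. If its derivatives admit a smooth tame family of right inverses, then $P$ is locally surjective, hence open.*

**Remark 3.2.** The group $\mathrm{Diff}(M)$ is a smooth tame Lie group, and its actions on functions and vector fields are smooth tame [Ha, Part II, §2].

The same is true of $G$. Since $H^1(M;\mathbb R)=0$, a Weinstein neighbourhood of the diagonal identifies the graphs of Hamiltonian diffeomorphisms near the identity with the graphs of $dh$, for small $h\in\mathcal F$. This chart and its inverse are built from compositions, inversions of diffeomorphisms, differentiation and a Green operator, so they are smooth tame. In particular, the right trivialization of the tangent bundle of $G$ and its inverse are smooth tame.

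**Definition 3.3.** Let $T_a$ be the closure of the group generated by $a\in K$, and let $\mathfrak t_a$ be its Lie algebra. We call $a$ *Diophantine* if $T_a$ is a torus and there are $C,\nu>0$ with
$$|1-\chi(a)|\ge C|\chi|^{-\nu}$$
for all nontrivial characters $\chi$ of $T_a$. Here $|\chi|$ is the norm of the weight of $\chi$.

Almost every element of a torus generates it topologically and is Diophantine. By Weyl's integration formula, almost every element of a closed connected subgroup of $K$ is Diophantine.

**Lemma 3.4.** *If $a$ is Diophantine, there is a tame linear operator $R_a$ on $C^\infty(M)$ such that, as operators on functions,*
$$1-t=(1-a)R_a(1-t),\qquad X=(1-a)R_aX\qquad(t\in T_a,\ X\in\mathfrak t_a).$$

*Proof.* Put $h_\chi=\int_{T_a}\overline{\chi(t)}\,th\,dt$, so that $ah_\chi=\chi(a)h_\chi$. For $\chi\ne1$, integration by parts on $T_a$ gives
$$\|h_\chi\|_{C^r}\le C_{r,s}|\chi|^{-s}\|h\|_{C^{r+s}}.$$
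Fix an integer $s>\nu+\dim T_a$. Then $R_ah=\sum_{\chi\ne1}(1-\chi(a))^{-1}h_\chi$ defines a real operator which loses $s$ derivatives. We have $(1-a)R_a=1-\Pi$, where $\Pi$ is the average over $T_a$. The identities follow because $\Pi(1-t)=0$ and $\Pi X=0$. ∎

### 3.2. A criterion for openness

Fix Diophantine elements $a,b\in K$. For $\psi=(\psi_1,\psi_2)\in G^2$ put
$$\phi_1=\psi_1a\psi_1^{-1},\qquad\phi_2=\psi_2b\psi_2^{-1},\qquad P(\psi)=\phi_1\phi_2.$$
A *word* is an element $\theta$ of the free product $T_a*T_b$. Its value $\theta(\psi)\in G$ is obtained by replacing each letter $t\in T_a$ by $\psi_1t\psi_1^{-1}$, and each letter $t\in T_b$ by $\psi_2t\psi_2^{-1}$.

**Definition 3.5.** Let $D^\psi_p\subseteq T_pM$ be the span of the values at $p$ of the vector fields
$$\theta(\psi)_*\psi_{1*}X,\qquad\theta(\psi)_*\psi_{2*}Y\qquad(\theta\text{ a word},\ X\in\mathfrak t_a,\ Y\in\mathfrak t_b).\tag{3.1}$$
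We call $\psi$ *spanning* if $D^\psi_p=T_pM$ for all $p$.

Note that $D^\psi$ is invariant under every $\theta(\psi)$.

**Proposition 3.6.** *If $\psi^0$ is spanning, then $P$ is open on a neighbourhood of $\psi^0$.*

*Proof.* By compactness, finitely many fields $Z_1(\psi),\dots,Z_q(\psi)$ of the form (3.1) span every tangent space when $\psi=\psi^0$. They still do so for $\psi$ in a neighbourhood $\mathcal N$ of $\psi^0$.

Let $\mathcal R$ be the algebra of smooth tame families, parametrized by $\psi\in\mathcal N$, of linear operators on $C^\infty(M)$. Consider the right ideal
$$\mathcal I=(1-\phi_1)\mathcal R+(1-\phi_2)\mathcal R.$$
Conjugate the identities of Lemma 3.4 for $a$ by $\psi_1$, and those for $b$ by $\psi_2$. This shows that $\mathcal I$ contains the derivations $\psi_{1*}X$ and $\psi_{2*}Y$. It also shows that $\mathcal I$ contains $1-\theta(\psi)$ for each one-letter word $\theta$. For such a word and $A\in\mathcal I$,
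$$\theta(\psi)A=A-(1-\theta(\psi))A\in\mathcal I.$$
By induction, $\theta(\psi)\mathcal I\subseteq\mathcal I$ for every word. As an operator, the push-forward of a field $Z$ by $\theta(\psi)$ is $\theta(\psi)Z\theta(\psi)^{-1}$. Hence each $Z_j$ belongs to $\mathcal I$, say
$$Z_j=(1-\phi_1)A_{1j}+(1-\phi_2)A_{2j},\qquad A_{ij}\in\mathcal R.$$

Fix a Riemannian metric whose volume form is the Liouville form. For $u\in\mathcal F$, let $V(u)$ be the gradient field with divergence $u$. The operator $V$ is linear and tame. The bundle map $Q=\sum_j\langle Z_j,\cdot\rangle Z_j$ is invertible, so the functions $c_j=\langle Z_j,Q^{-1}V(u)\rangle$ depend on $(\psi,u)$ in a smooth tame way. They satisfy $V(u)=\sum_jc_jZ_j$. Since the $Z_j$ are divergence-free,
$$u=\sum_jZ_j(c_j)=(1-\phi_1)k_1+(1-\phi_2)k_2,\qquad k_i=\sum_jA_{ij}c_j.$$
After subtracting their means, we may assume that $k_1,k_2\in\mathcal F$.

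In the right trivialization, the derivative of $P$ at $\psi$ is
$$(h_1,h_2)\longmapsto(1-\phi_1)h_1+\phi_1(1-\phi_2)h_2.$$
It takes the value $u$ at $h_1=k_1+(1-\phi_2)k_2$, $h_2=k_2$. This gives a smooth tame family of right inverses on $\mathcal N$, and Theorem 3.1 applies. ∎

## 4. Bending pairs without common fixed points

In this section $a,b$ satisfy the hypotheses of Theorem C. We construct spanning pairs $\psi$, arbitrarily close to $(1,1)$, with $P(\psi)=ab$.

Let $\tau=b^{-1}a$ and let $N$ be its order. Let $H$ be the closure of the group generated by $a$ and $b$. It is connected, because $T_a$ and $T_b$ generate a dense subgroup of it. Put
$$S=\{\tau^i:0<i<N\}\cup\{(\tau^ia\tau^j)^{\pm1}:0\le i,j<N\}.$$
Then $S=S^{-1}$, and $S$ contains both $a$ and $b=a\tau^{-1}$.

### 4.1. Open sets with disjoint translates

**Lemma 4.1.** *No element of $S$ acts trivially on an $H$-orbit in $M$.*

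*Proof.* Let $O$ be an orbit, and let $H_0$ be the kernel of the action of $H$ on $O$. It is a closed normal subgroup.

Suppose that $\tau^ia\tau^j\in H_0$. Then $a$ and $b$ are powers of $\tau$ in $H/H_0$. This group is therefore finite and connected, hence trivial. So $O$ is a common fixed point, a contradiction.

Suppose that $\tau^i\in H_0$ with $0<i<N$. Then $\tau\in H_0$, since $N$ is prime. The fixed set of $H_0$ is a nonempty, compact, $H$-invariant symplectic submanifold, on which $a=b$. Choose $X\in\mathfrak t_a$ with $\exp X=a$. The field $X$ is tangent to this submanifold, so it vanishes at a maximum point of the restriction of $\mu^X$. That point is fixed by $a$ and $b$, again a contradiction. ∎

**Lemma 4.2.** *There is an open set $U\subseteq M$ which meets every $H$-orbit and satisfies $U\cap sU=\emptyset$ for all $s\in S$.*

*Proof.* Each orbit is a connected real-analytic submanifold of $\mathfrak k$. By Lemma 4.1, it contains a point moved by every $s\in S$. By compactness of $M$, we can choose open Euclidean balls $B_1,\dots,B_q\subseteq\mathfrak k$ such that every orbit meets one of them, and $\overline{B_i}\cap s\overline{B_i}=\emptyset$ for $s\in S$.

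No orbit is contained in a sphere $\partial B_i$, since it would also be contained in $s\partial B_i$. By analyticity, each sphere meets each orbit in a set of measure zero in that orbit. Let $\Sigma$ be the union of the translates of these spheres under the countable group generated by $S$. Then $\Sigma$ also has measure zero in each orbit.

Define inductively
$$U_i=(B_i\cap M)\setminus\bigcup_{j<i,\ s\in S}s\overline{U_j},\qquad U=\bigcup_iU_i.$$
The boundary in $M$ of each $U_i$ lies in $\Sigma$. Since $S=S^{-1}$, we have $U\cap sU=\emptyset$ for all $s\in S$.

An orbit $O$ contains a point $p\in B_i\setminus\Sigma$ for some $i$. Either $p\in U_i$, or $p\in s\overline{U_j}$ for some $j<i$ and $s\in S$. In the second case $s^{-1}p\in U_j$, because $p\notin\Sigma$. Thus $O$ meets $U$. ∎

### 4.2. The deformation

Fix $U$ as in Lemma 4.2. The $2N$ sets $\tau^iU$ and $a\tau^iU$, $0\le i<N$, are pairwise disjoint. For $F\in C_c^\infty(U)$ define
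$$\widehat F=\sum_{i=0}^{N-1}\tau^iF,\qquad\beta=\mathrm{Fl}(\widehat F),\qquad\beta'=\mathrm{Fl}(a\widehat F),\qquad\psi^F=(\beta'^{-1},\beta).$$

**Lemma 4.3.** *For every $F\in C_c^\infty(U)$ we have $P(\psi^F)=ab$ in $G$.*

*Proof.* The function $\widehat F$ is $\tau$-invariant and $a=b\tau$, so $a\widehat F=b\widehat F$. Hence $\beta'=a\beta a^{-1}=b\beta b^{-1}$. The flows defining $\beta$ and $\beta'$ have disjoint supports, so these elements commute in $G$. Therefore
$$P(\psi^F)=(\beta'^{-1}a)\,\beta'\beta\,(b\beta^{-1})=a\,\beta^{-1}\beta'\beta\beta'^{-1}\,b=ab.\qquad∎$$

**Lemma 4.4.** *Let $C\subseteq U$ be compact. There are arbitrarily $C^\infty$-small functions $F\in C_c^\infty(U)$ such that $D_p^{\psi^F}=T_pM$ for all $p\in C$.*

*Proof.* Choose $X\in\mathfrak t_a$ and $Y\in\mathfrak t_b$ with $\exp X=a$ and $\exp Y=b$. Both $a$ and $b$ displace $U$, so neither field vanishes in $U$.

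Write $X'=(\beta'^{-1})_*X$ and $Y'=\beta_*Y$. The push-forwards of $Y'$ by the flow of $X'$ are among the fields (3.1). Differentiating in time, we see that all the brackets $(\mathrm{ad}\,X')^kY'$ take values in $D^{\psi^F}$.

On $U$ we have $X'=X$, while $Y'$ has Hamiltonian $g_F=\mathrm{Fl}(F)\mu^Y$. So on $U$ these brackets have Hamiltonians $\pm X^kg_F$. Let $m=\dim M$. It suffices to find $F$ such that the $2m$ covectors
$$\Psi(F,p)=\big(d(X^kg_F)(p)\big)_{k=1}^{2m}$$
span $T_p^*M$ for every $p\in C$.

Up to sign, the derivative of $\Psi(\cdot,p)$ at $0$ is
$$F\longmapsto\big(d(X^kYF)(p)\big)_{k=1}^{2m}.\tag{4.1}$$
This map is onto $(T_p^*M)^{2m}$. Indeed, since $Y(p)\ne0$, every germ $g$ at $p$ is the germ of $YF$ for some $F\in C_c^\infty(U)$. In coordinates where $X=\partial_1$, the entries of (4.1) are then the numbers $\partial_j\partial_1^kg(p)$, with $1\le j\le m$ and $1\le k\le2m$. These are distinct partial derivatives, so they can be prescribed freely.

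By compactness, there is a finite-dimensional space $E\subseteq C_c^\infty(U)$ on which (4.1) is onto for all $p\in C$. Then $\Psi$ is a submersion from $E'\times U'$ to the total space of $(T^*M)^{\oplus2m}$, for suitable neighbourhoods $E'$ of $0\in E$ and $U'$ of $C$.

The tuples which do not span form a finite union of submanifolds of codimension at least $m+1$. Their preimages under $\Psi$ have dimension less than $\dim E$, so they project to a null set in $E'$. Almost every $F\in E'$ therefore has the required property. ∎

*Proof of Theorem C.* The values $\theta(1,1)$ of the words form a dense subgroup of $H$, and the open set $U$ meets every $H$-orbit. Hence the sets $\theta(1,1)^{-1}U$ cover $M$. Choose words $\theta_1,\dots,\theta_q$ and compact sets $M_1,\dots,M_q$ covering $M$, with $\theta_j(1,1)M_j\subseteq U$. Let $C\subseteq U$ be a compact neighbourhood of the union of these images.

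If $F$ is small, then $\theta_j(\psi^F)M_j\subseteq C$ for all $j$. Choose such an $F$ by Lemma 4.4. Since $D^{\psi^F}$ is invariant under the $\theta_j(\psi^F)$, the pair $\psi^F$ is spanning. By Proposition 3.6 and Lemma 4.3, the image of $P$ is a neighbourhood of $ab$. ∎

## 5. Facets of the classical polytope

We now apply Theorem C along the boundary of $\Delta_l(K)$.

### 5.1. Reducible solutions

A *solution* for $x\in\mathfrak A^l$ is a tuple $(g_1,\dots,g_l)\in K^l$ with product $1$, in which $g_i$ is conjugate in $K$ to $\exp x_i$.

Suppose that all the $g_i$ lie in $L_j$. Then $g_i$ is conjugate in $L_j$ to $\exp(w_i^{-1}x_i)$ for some $w_i\in W$, and we say that the solution has *type* $(j,w)$. Applying the character of weight $\varpi_j$ to the product gives
$$\ell_{j,w}(x)\in\mathbb Z.\tag{5.1}$$
The next lemma is standard.

**Lemma 5.1.** *Every boundary point of $\Delta_l(K)$ in the interior of $\mathfrak A^l$ has a solution of some type $(j,w)$.*

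*Proof.* Take a solution $(g_i)$. In the right trivialization, the derivative of $(k_i)\mapsto\prod_ik_ig_ik_i^{-1}$ at the identity is
$$(\xi_i)\longmapsto\sum_i\mathrm{Ad}_{g_1\cdots g_{i-1}}(1-\mathrm{Ad}_{g_i})\xi_i.$$
If it were onto, the implicit function theorem would give solutions for all nearby tuples. So some nonzero $\eta$ is orthogonal to its image. Inductively, $\eta$ is fixed by $g_1,g_2,\dots,g_l$. After a simultaneous conjugation, the solution lies in some $L_j$. ∎

**Lemma 5.2.** *If $M\cap\mathbb R\varpi_j=\emptyset$, the pairs satisfying the hypotheses of Theorem C are dense in $L_j\times L_j$.*

*Proof.* The pairs without a common fixed point form an open set, since $M$ is compact. This set is also dense. Indeed, almost every $a\in L_j$ topologically generates a maximal torus, so it has finitely many fixed points in $M$. Since $L_j$ fixes no point of $M$, their stabilizers are proper closed subgroups of the connected group $L_j$. Almost every $b$ lies in none of them.

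Elements of prime order are dense in every torus of positive dimension, hence in $L_j$. So any nonempty open set of pairs contains a pair $(b\tau,b)$ with $\tau$ of prime order. Keep $\tau$ fixed and move $b$ slightly. For almost every $b$, both $b\tau$ and $b$ are Diophantine. ∎

**Proposition 5.3.** *Let $x$ lie in the interior of $\mathfrak A^l$ and have a solution of type $(j,w)$, where $M\cap\mathbb R\varpi_j=\emptyset$. Then every neighbourhood of $x$ contains points of $\Delta_l(M)$ strictly on each side of the hyperplane $\ell_{j,w}=\ell_{j,w}(x)$.*

*Proof.* Let $(g_i)$ be the solution. By Lemma 5.2, choose $(a,b)\in L_j^2$ close to $(g_1,g_2)$ and satisfying the hypotheses of Theorem C. Put $g_3'=(ab)^{-1}g_1g_2g_3$. The tuple $(a,b,g_3',g_4,\dots,g_l)$ has product $1$.

The map $L_j\times\mathfrak t\to L_j$, $(k,y)\mapsto k\exp(y)k^{-1}$, is a submersion wherever $\exp y$ is regular. Hence the new tuple is a solution of the same type $(j,w)$, for a point $x'$ close to $x$. By (5.1), $\ell_{j,w}(x')=\ell_{j,w}(x)$.

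Write $g_3'=k\exp(x_3')k^{-1}$ with $k\in K$. For $y$ close to $x_3'$, the element
$$\big(k\exp(y)k^{-1}g_4\cdots g_l\big)^{-1}$$
is close to $ab$, so it lies in $\mathcal C(a)\mathcal C(b)$ by Theorem C. Thus $(x_1',x_2',y,x_4,\dots,x_l)\in\Delta_l(M)$ for all $y$ near $x_3'$. Since $w_3\varpi_j\ne0$, such points occur on both sides of the hyperplane. ∎

### 5.2. The inequalities which survive

**Theorem 5.4.** *Suppose that $\ell_{j,w}\le d$ defines a facet of $\Delta_l(K)$ meeting the interior of $\mathfrak A^l$, and that $M\cap\mathbb R\varpi_j=\emptyset$. Then every point of the facet is a limit of points $x\in\Delta_l(M)$ with $\ell_{j,w}(x)>d$.*

*Proof.* Only finitely many hyperplanes $\ell_{k,v}=d'$, with $d'\in\mathbb Z$, meet $\mathfrak A^l$. Consider the points of the facet which are interior to $\mathfrak A^l$ and lie on none of these hyperplanes, other than that of the facet. They are dense in the facet, so it suffices to treat one of them, say $x$.

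By Lemma 5.1, $x$ has a solution of some type $(k,v)$. By (5.1), the hyperplane $\ell_{k,v}=\ell_{k,v}(x)$ must be that of the facet. Thus $v_1\varpi_k$ is proportional to $w_1\varpi_j$. Since $M$ is $K$-invariant, $M\cap\mathbb R\varpi_k=\emptyset$. Now apply Proposition 5.3. ∎

**Corollary 5.5.** *Let $K=\mathrm{SU}(n)$. Let $\ell_{r,w}\le d$ be an inequality of Theorem 2.1 defining a facet which meets the interior of $\mathfrak A^l$. It holds on $\Delta_l(M)$ if and only if $M$ is the orbit of a nonzero real multiple of $\varpi_r$.*

*Proof.* Necessity is Theorem 5.4. Conversely, such an orbit is $\mathrm{Gr}(r,n)$ with a nonzero multiple of its standard form. Rescaling the form does not change $G$, so Theorem 2.3(2) applies. ∎

The next corollary completes the proof of Theorem B.

**Corollary 5.6.** *For any $K$, the equality $\Delta_l(M)=\Delta_l(K)$ holds if and only if $(K,M)$ is $(\mathrm{SU}(2),\mathbb{CP}^1)$ or $(\mathrm{SU}(3),\mathbb{CP}^2)$.*

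*Proof.* In these two cases $M$ meets every line $\mathbb R\varpi_j$. As in Corollary 5.5, all the inequalities of Theorem 2.1 then hold on $\Delta_l(M)$.

An orbit which meets $\mathbb R\varpi_j$ has as its dominant point a positive multiple of $\varpi_j$ or of $-w_0\varpi_j$. If $M$ meets all these lines, the involution $-w_0$ is therefore transitive on the fundamental weights. This leaves only the two listed cases.

In any other case, choose $j$ with $M\cap\mathbb R\varpi_j=\emptyset$, and take $w=(e,w_0,\dots,w_0)$. The corresponding invariant of degree zero equals $1$, so $\ell_{j,w}\le0$ on $\Delta_l(K)$. Take small $x_2,\dots,x_l$ in the interior of $\mathfrak A$, and put $x_1=-\sum_{i\ge2}w_0x_i$, which also lies in the interior. Then
$$(\exp x_1,\exp w_0x_2,\dots,\exp w_0x_l)$$
is a solution of type $(j,w)$, and $\ell_{j,w}(x)=0$. Proposition 5.3 gives points of $\Delta_l(M)$ with $\ell_{j,w}>0$. ∎

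**Example 5.7** (Ky Fan's inequality). Let $M=\mathbb{CP}^{n-1}$ and $2\le r\le n-2$. The last proof, with $l=3$ and $j=r$, gives arbitrarily small $x,y,z\in\mathfrak A$ such that
$$\exp z\in\mathcal C(\exp x)\,\mathcal C(\exp y),\qquad\sum_{k\le r}z^k>\sum_{k\le r}x^k+\sum_{k\le r}y^k.$$
On the manifold of complete flags in $\mathbb C^n$, $n\ge3$, the same happens for every $1\le r\le n-1$, including Weyl's inequality $r=1$.

## 6. Rotations of projective spaces

In this last section $K=\mathrm{SU}(n)$ and $M=\mathbb{CP}^{n-1}$, with $n\ge4$ and lines of area $1$. We find an obstruction coming from pairs of involutions, and compare it with the action inequalities and with Theorem C.

Up to a sign convention, the flow $\exp(tx)$ has the zero-mean Hamiltonian $\sum_kx^k|z_k|^2/|z|^2$. Each component of the fixed set of $\exp x$ contains a coordinate point, and the action is constant modulo $\mathbb Z$ along the component. Hence, up to the same overall sign,
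$$\mathrm{Spec}(\exp x)=\{x^1,\dots,x^n\}+\mathbb Z.\tag{6.1}$$
By Remark 2.5, there is $0<\varepsilon<1/8$ such that
$$|c(\exp y)-c(\exp(-y))|=|y^1+y^n|\qquad\text{for }y\in\mathfrak A,\ \max_k|y^k|<\varepsilon.\tag{6.2}$$

Put $p=\lfloor n/2\rfloor\ge2$. For $0\le\delta<t/2$ and $t<\varepsilon/2$, define
$$y(t,\delta)=(\underbrace{t+\delta,\,t,\dots,t,\,t-\delta}_{p},\ 0,\ \underbrace{-t,\dots,-t}_{p})\in\mathfrak A,$$
where the middle zero is omitted if $n$ is even.

### 6.1. Incompleteness of the action inequalities

**Lemma 6.1.** *Let $g\in K$ have central square, and let $x_1,x_2\in\mathfrak A$ be the parameters of the classes of $g$ and $g^{-1}$. If $y$ is as in (6.2), then*
$$\Upsilon_3(x_1,x_2,y)\ge\tfrac12|y^1+y^n|.$$

*Proof.* The element $z=g^2$ acts trivially on $M$. It therefore lies in the kernel of the covering $G\to\mathrm{Ham}(M)$, which is central in $G$.

Let $\phi_1\in\mathcal C(g)$, $\phi_2\in\mathcal C(g^{-1})$ and $\phi_3\in\mathcal C(\exp y)$. Then $\phi_1^2=z$ and $\phi_2^2=z^{-1}$. For $\phi=\phi_1\phi_2$ we get $\phi^{-1}=\phi_2\phi_1$, which is conjugate to $\phi$. Thus $c(\phi)=c(\phi^{-1})$, and
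$$|y^1+y^n|=|c(\phi_3)-c(\phi_3^{-1})|\le\rho(\phi_3,\phi^{-1})+\rho(\phi,\phi_3^{-1})=2\rho(1,\phi_1\phi_2\phi_3).\qquad∎$$

**Theorem 6.2.** *There is $x\in\mathfrak A^l$ which satisfies all the action inequalities and has $\Upsilon_l(x)>0$.*

*Proof.* Take two real reflections of $\mathbb C^2$ whose axes form the angle $\pi t$, with $0<t<\varepsilon/2$. Let $R$ and $R'$ be the direct sums of $p$ copies of the first and of the second, with an extra block $1$ if $n$ is odd. Choose $\zeta$ with $\zeta^n=(-1)^p$, and put $g=\zeta R$ and $g'=\zeta^{-1}R'$.

These matrices lie in $\mathrm{SU}(n)$, the square $g^2$ is central, and $g'$ is conjugate to $g^{-1}$. Moreover, $(gg')^{-1}$ is conjugate to $\exp y(t,0)$. With $x_1,x_2$ as in Lemma 6.1, it follows that $(x_1,x_2,y(t,0))\in\Delta_3(K)$.

Fix $0<\delta<t/2$ and let $x=(x_1,x_2,y(t,\delta),0,\dots,0)$. The rotations $\exp y(t,0)$ and $\exp y(t,\delta)$ are at distance at most $\delta$. Together with Lemma 6.1, this gives
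$$\delta/2\le\Upsilon_l(x)\le\delta.$$

The eigenvalues of $g$ are $\pm\zeta$ and those of $g^{-1}$ are $\pm\zeta^{-1}$, so $x_1^i+x_2^j\in\frac12\mathbb Z$ for all $i,j$. By (2.1) and (6.1), every total action is congruent modulo $\frac12\mathbb Z$ to an entry of $y(t,\delta)$ or to its negative. The nonzero entries have absolute value in $(\delta,1/8)$. So no total action lies in $(0,\delta]$.

By Theorem 2.3(1), a durable tuple has action at most $\delta$. Its action is therefore at most $0$. ∎

### 6.2. Failure of convexity

The following result completes the proof of Theorem A.

**Theorem 6.3.** *If $n$ is even, there are two points of $\Delta_l(M)$ at whose midpoint $\Upsilon_l$ is positive.*

*Proof.* By appending zeros, we may assume that $l=3$. For $0\le s\le1$, let $u_s\in\mathfrak A$ have $p$ entries $s/2$ and $p$ entries $-s/2$. Fix a Diophantine number $s\in(0,1)$.

Identify $\mathrm{SU}(2)$ with the unit quaternions. For small $\vartheta>0$ put
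$$a_0=\cos\pi s+\mathbf i\sin\pi s,\qquad b_0=\cos\pi s-(\mathbf i\cos\vartheta+\mathbf j\sin\vartheta)\sin\pi s.$$
Then
$$\mathrm{Re}(a_0b_0)=\cos^2\pi s+\sin^2\pi s\cos\vartheta,\qquad\mathrm{Re}(b_0^{-1}a_0)=\cos^2\pi s-\sin^2\pi s\cos\vartheta.$$
The numbers $\cos(2\pi k/N)$, with $N$ prime and $0<k<N$, are dense in $[-1,1]$. So we can choose $\vartheta$ arbitrarily small with $b_0^{-1}a_0$ of prime order. For small $\vartheta$, the product $a_0b_0$ has eigenvalues $e^{\pm2\pi it}$ with $0<t<\varepsilon/2$.

Let $a$ and $b$ be the direct sums of $p$ copies of $a_0$ and of $b_0$. Both are Diophantine and conjugate to $\exp u_s$, and $b^{-1}a$ has prime order. The matrices $a_0$ and $b_0$ do not commute, so they have no common eigenvector. Hence $a$ and $b$ have no common fixed point in $M$. Since $(ab)^{-1}$ is conjugate to $\exp y(t,0)$, Theorem C gives
$$(u_s,\ u_s,\ y(t,\delta))\in\Delta_3(M)$$
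for all small $\delta>0$.

Also $(u_{1-s},u_{1-s},0)\in\Delta_3(K)$, because $\exp u_{1-s}$ is conjugate to its inverse. The midpoint of these two tuples is
$$\big(u_{1/2},\ u_{1/2},\ \tfrac12y(t,\delta)\big).$$
The element $\exp u_{1/2}$ has square $-1$ and is conjugate to its inverse. By Lemma 6.1, the value of $\Upsilon_3$ at the midpoint is at least $\delta/4$. ∎
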